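\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}
\setlist{noitemsep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BB}{\mathrm{BB}}
\newcommand{\Step}{\underline{\text{Step}}}
\newcommand{\Quit}{\underline{\text{Quit}}}
\newcommand{\Mark}{\underline{\text{Mark}}}
\newcommand{\Fill}{\underline{\text{Fill}}}
\newcommand{\Probe}{\underline{\text{Probe}}}
\newcommand{\Sweep}{\underline{\text{Sweep}}}
\newcommand{\Locate}{\underline{\text{Locate}}}

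\title[Printing the $n$th Busy Beaver number]{Printing the $n$th Busy Beaver number\\ with $n+o(\log n)$ states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Description}

\subsection{Introduction}
Among the Turing machines with $n$ states and $2$ symbols that halt on the blank tape, the slowest takes $\BB(n)$ steps \cite{Rado}. The value $\BB(5)$ is now known \cite{bbchallenge}, with Xu's analysis of Skelet \#17 \cite{Xu} supplying one of the last pieces. Little is known in general about how one value of $\BB$ compares with the next few. Aaronson \cite[Conjecture 13]{Aaronson} conjectures that
\begin{equation}\label{eq:conj}
    \BB(n+1) > 2^{\BB(n)}
\end{equation}
for all large $n$. One would like to run the $n$-state champion and then exponentiate its running time, but the champion does not report its running time. It may erase its tape before it halts, and there is no spare symbol with which to mark the cells it has visited. The underlying question is therefore how many additional states are needed to get hold of the number $\BB(n)$.

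Ben-Amram, Julstrom and Zwick \cite{BJZ} showed that $3n+O(1)$ states suffice to write a block of at least $\BB(n)$ ones. In 2002, Ben-Amram and Petersen \cite{BP} reduced this to $n+O(n/\log n)$ states. To our knowledge their bound has not been improved; see \cite{Aaronson} for a discussion.

We reduce the overhead from $O(n/\log n)$ to $O(\log n/\log\log n)$ (Theorem \ref{thm:main}). As a consequence, \eqref{eq:conj} holds at least once in every sufficiently late window of this length. For machines with $b$ symbols and $n\le b^b$ states, our overhead is an absolute constant. We do not prove \eqref{eq:conj} for every large $n$, nor that a constant overhead suffices for two symbols.

\subsection{Printing \texorpdfstring{$\BB(n)$}{BB(n)}}
Let $n\ge1$ and $b\ge2$. An \textit{$(n,b)$-machine} has $n$ states, a halt state which is not counted, and symbols $0,\dots,b-1$. It starts at cell $0$ of a two-way infinite tape filled with $0$s. Every instruction, including one that enters the halt state, writes a symbol and moves the head by one cell. Over all halting $(n,b)$-machines, let $\BB(n,b)$ be the largest running time and $\Sigma(n,b)$ the largest final number of nonzero cells. Thus $\Sigma(n,b)\le\BB(n,b)$. We omit $b$ when $b=2$.

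\begin{definition}
    A machine \textit{prints} the integer $x\ge1$ if it halts with tape $\cdots00\,1^x\,00\cdots$ and with its head on the leftmost $1$. Let $Y(n,b)$ be the set of integers printed by $(n,b)$-machines.
\end{definition}

Adding an unused state shows that $Y(n,b)\subseteq Y(n+1,b)$. Put
\[
    g(n,b) := \min\{u\ge1 \colon (ub)^{ub}\ge n\}.
\]
Then $g(n,2)=O(\log n/\log\log n)$ as $n\to\infty$, and $g(n,b)=1$ for $n\le b^b$. Our main result is the following.

\begin{theorem}\label{thm:main}
    There is an absolute constant $C_0$ such that, for all $n\ge1$ and $b\ge2$, the number $\BB(n,b)$ is printed by a machine with $b$ symbols and $n+C_0\,g(n,b)$ states. In particular, $\BB(n)$ is printed by a $2$-symbol machine with $n+O(\log n/\log\log n)$ states.
\end{theorem}

At least $n$ states are necessary, since $\BB(n,b)$ is strictly increasing in $n$.

\subsection{Consequences}
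\begin{theorem}\label{thm:growth}
    There is an absolute integer constant $C$ such that, for every computable $f\colon\mathbb N\to\mathbb N$,
    \[
        \BB(n+C\,g(n,b),\,b)\ \ge\ \Sigma(n+C\,g(n,b),\,b)\ >\ f(\BB(n,b))
    \]
    for all but finitely many pairs $(n,b)$. In particular:
    \begin{enumerate}
        \item $\Sigma\bigl(n+O(\log n/\log\log n)\bigr)>f(\BB(n))$ for all large $n$.
        \item $\Sigma(n+C,b)>f(\BB(n,b))$ for all large $b$ and all $n\le b^b$.
    \end{enumerate}
\end{theorem}

The same constant $C$ serves in the next two statements.

\begin{corollary}\label{cor:windows}
    Let $f$ be computable. For all but finitely many $(n,b)$, there is an $m$ with $n\le m<n+C\,g(n,b)$ and $\BB(m+1,b)>f(\BB(m,b))$. Hence \eqref{eq:conj} holds for $\Omega(N\log\log N/\log N)$ of the integers $n\le N$.
\end{corollary}

For comparison, windows of length $O(n/\log n)$ give only $\Omega(\log^2N)$ such integers.

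\begin{corollary}\label{cor:logic}
    Let $T$ be a computably axiomatized, arithmetically sound extension of Peano arithmetic. For all large $n$, the theory obtained by adding the true value of $\BB(n)$ to $T$ as an axiom proves no statement $\BB(n+C\,g(n,2))\le v$ with $v$ a numeral.
\end{corollary}

\subsection{Method}
The machine of \cite{BP} stores a description of the champion in its own transition table and interprets it. The storage format loses a constant number of bits per state, and a state is worth about $\log n$ bits. This accounts for the overhead $n/\log n$.

We avoid choosing a format for the champion. To each halting machine we attach one integer, its \textit{retreat}, in such a way that the largest retreat determines $\BB(n)$. If there are about $2^j$ different retreats, then $\BB(n)$ can be described in about $j$ bits. At least half of the retreats belong to machines that halt within a time $W$ computable from $n$ and $j$. Knowing $W$, a small attachment can measure the retreat of such a machine while the machine runs on its own states. So about $2^j$ different numbers can be printed with slightly more than $n$ states, and one of them can serve as the description of $\BB(n)$. The unknown quantity $j$ occurs on both sides of the comparison, so we never have to estimate it accurately.

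Several ingredients are old. Storing data in the targets of transitions (Lemma \ref{lem:intro}) goes back to Chaitin \cite{Chaitin}, and is called \textit{introspection} in \cite{YA}; see also \cite{BP}. Describing a large number by its place in an enumeration is standard in Kolmogorov complexity \cite{SUV,Andreev}, as is the principle that most halting programs halt early \cite{CS}. Starting a computation inside a stretch of tape, and undoing it if the stretch proves too short, is an idea from Hooper's work on immortality \cite{Hooper}. What is new here is the measurement of Section \ref{sec:probe} and the comparison of counts in Section \ref{sec:proof}.

\section{Basics}

\subsection{Short numbers}
Logarithms are to base $2$. Implied constants are absolute unless a subscript shows otherwise; in particular they do not depend on $b$. We code tuples of integers by iterated Cantor pairing $\langle\cdot,\dots,\cdot\rangle$. Since $nb\ge2$, a bounded number of integers of size $(nb)^{O(1)}$ have a code of size $(nb)^{O(1)}$.

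Let $v=g(n,b)\,b$. Then $v^v\ge n$ and $v^v>b$, so $v^{2v}>nb$. It follows that for every integer $a\ge1$,
\begin{equation}\label{eq:short}
    (nb)^a<(ub)^{ub}\qquad\text{when } u=2a\,g(n,b).
\end{equation}
In particular, $g(m,b)\le 2a\,g(n,b)$ whenever $m\le(nb)^a$. We also have $g(n,b)\le n\le\BB(n,b)$.

\subsection{Guests and hosts}
We will run auxiliary computations on a tape that belongs to another machine, so we need exact control of the cells they change. Fix
\[
    \Gamma:=\{0,1,\sqcup\}^4,\qquad w:=11.
\]
We regard a letter of $\Gamma$ as a column of four \textit{tracks}, with $\sqcup$ the blank.

\begin{definition}
    A \textit{guest} is a finite control with one head on a one-way tape of \textit{squares} $0,1,2,\dots$. It starts on square $0$. Initially every square is \textit{fresh} and shows one bit of input, which is either \textit{clean} or \textit{dirty}. Once written, a square is \textit{used}, and holds a letter of $\Gamma$ together with a \textit{dial} in $\{0,\dots,b-1\}$. On a used square the guest also sees whether this is the first used square and whether it is the last. Its state and what it sees determine which of the following rules it applies:
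    \begin{itemize}
        \item $\Step$: write a letter and a dial value on the current square, change state, and move by at most one square (never left from square $0$).
        \item $\Quit$: stop.
        \item $\Mark_k$, where $0\le k<w$: stop. This rule is allowed only on a used square.
    \end{itemize}
    The used squares always form an initial segment, called the \textit{zone}.
\end{definition}

A guest can carry out any fixed algorithm on one track with a bounded number of states. The next lemma implements guests and gives the stopping rules their meaning.

\begin{lemma}\label{lem:host}
    For every guest with $s$ states there is a piece of a $b$-symbol machine, its \textit{host}, with $O(s)$ states, one entry and one exit, that acts as follows. Enter the host with an arbitrary tape and with the head at cell $p$. Let \textit{block $i$} consist of the cells $p+wi,\dots,p+wi+w-1$, and declare square $i$ clean if and only if block $i$ contains only $0$s. Suppose that on this input the guest stops with a zone of $d$ squares. Then the host exits with the head at $p$, and:
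    \begin{enumerate}
        \item All cells outside blocks $0,\dots,d-1$ are unchanged.
        \item Blocks $0,\dots,d-1$ contain only $0$s, except that cell $p+wi+k$ contains $1$ if the guest stopped by applying $\Mark_k$ on square $i$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    The host stores each used square $i$ in block $i$. Seven cells hold its letter in binary, which is possible since $|\Gamma|=81$. One cell holds its dial. Two cells hold flags saying whether it is the first and whether it is the last used square. The remaining cell holds a third flag, normally $0$. The host keeps the guest's state in its own state, along with whether the current square is fresh and whether the zone is empty. It can maintain this information, since the guest is on a fresh square exactly at the start and after a move to the right from the last used square.

    On a fresh square, the host compares the $w$ cells of the block with $0$ without altering them. This determines the guest's rule. Only if the rule is $\Step$ does the host overwrite the block, and it then clears the ``last'' flag of the preceding block, if there is one.

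    On a used square, the host first reads the letter and the flags into its state, and then visits the dial. The single instruction executed there writes the new dial value and enters a state that records the rest of the guest's rule. The host then rewrites the letter and moves to the next block to be scanned. Thus a dial value never has to be remembered. At all times the host remembers one guest state and a bounded amount of other data, so it has $O(s)$ states.

    It remains to implement stopping. If the zone is empty, there is nothing to erase. Otherwise, in the case of $\Mark_k$, the host remembers $k$ and sets the third flag of the current block. In either case it goes to the last used block and erases the used blocks from right to left, reading the flags of each block before erasing it. It leaves a $1$ at offset $k$ in a block whose third flag was set, and it finishes with the block flagged as first. Finally it exits at $p$, stepping off that cell and back without changing the tape if necessary.
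\end{proof}

Exchanging left and right in a host gives its \textit{mirror image}, which acts in the same way on the cells $p,p-1,p-2,\dots$.

We also use a routine $\Fill$ with two states. It moves right, turning $0$s into $1$s, until it reads a $1$. It then moves left until it reads a $0$, steps right, and halts. If the only nonzero cell is a $1$ at distance $d\ge0$ to the right of the head, then $\Fill$ prints $d+1$.

\subsection{Introspection}
Call a part of a guest \textit{plain} if it applies only $\Step$, neither consults nor alters tracks $3$ and $4$, and treats every fresh square, clean or dirty, as a blank square with dial $0$.

\begin{lemma}\label{lem:intro}
    If $u\ge1$ and $0\le z<(ub)^{ub}$, then a plain routine with $O(u)$ states writes $z$ in binary on track $1$, when started on square $0$ with tracks $1$ and $2$ blank.
\end{lemma}
\begin{proof}
    Let $z_0,\dots,z_{ub-1}$ be the digits of $z$ in base $ub$. For $0\le i<u$ and $0\le a<b$, write $z_{ib+a}=i'b+a'$ with $0\le i'<u$ and $0\le a'<b$. Introduce states $A_0,\dots,A_{u-1}$ and $B_0,\dots,B_{u-1}$, which work on track $2$:
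    \begin{itemize}
        \item On a $1$, the state $A_i$ with $i<u-1$ moves right and enters $A_{i+1}$.
        \item On a $0$ with dial $a$, the state $A_i$ sets the dial to $a'$, moves right and enters $B_{i'}$.
        \item The state $B_k$ with $k\ge1$ writes $1$, moves right and enters $B_{k-1}$.
        \item The state $B_0$ enters a fixed state of the driver described below.
    \end{itemize}
    Suppose that track $2$ holds $1^i0$ and that square $i$ has dial $a$. Starting from $A_0$ on square $0$, these states leave $1^i01^{i'}$ on track $2$, and leave the dial of square $i$ at $a'$.

    The driver keeps its notes on track $1$. It needs only three operations on dials: adding $1$ modulo $b$, subtracting $1$ modulo $b$, and testing for $0$. Each takes one state. It learns $b$ by turning a dial through a full cycle, and it learns $u$ by entering $B_{u-1}$ with track $2$ blank. It then makes the above query for every pair $(i,a)$, clearing track $2$ between queries, and assembles $z$ from the answers. This is one fixed algorithm, so the driver has $O(1)$ states.
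\end{proof}

\begin{lemma}\label{lem:post}
    Let $\varphi$ be a partial computable function of two variables. Suppose that $y\in Y(m,b)$, that $0\le z<(ub)^{ub}$ with $u\ge 1$, and that $x=\varphi(y,z)$ is defined and positive. Then $x\in Y(m+O_\varphi(u),b)$.
\end{lemma}
\begin{proof}
    Run a machine that prints $y$, and in place of halting enter the host of the following guest. It walks right to the first clean square, noting the dirty squares on track $4$. There are $\lceil y/w\rceil$ of them. We build the residue of $y$ modulo $w$ into the guest, so that it can recover $y$. It returns to square $0$, writes $z$ by Lemma \ref{lem:intro}, and computes $x$. With $x-1=wi+k$ and $0\le k<w$, it goes to square $i$, makes sure that this square is used, and applies $\Mark_k$.

    The zone covers all of the original $1$s. By Lemma \ref{lem:host}, the only nonzero cell is now a $1$ at distance $x-1$ to the right of the head. Finish with $\Fill$.
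\end{proof}

\section{The measurement}\label{sec:probe}

\subsection{Conventions}
Let $M$ be an $(n,b)$-machine that halts after $T$ steps. Let $p_0=0,p_1,\dots,p_T$ be the successive positions of its head.

\begin{definition}
    Put $r:=\max_t p_t$ and $h:=p_T$.
    \begin{enumerate}
        \item The \textit{retreat} of $M$ is $\rho(M):=r-h$.
        \item The \textit{record time} of $M$ is the least $t$ with $p_t=r$. The \textit{record state} is the state of $M$ at that time; it may be the halt state.
        \item $X(n,b)$ is the set of retreats of all halting $(n,b)$-machines.
    \end{enumerate}
\end{definition}

\begin{example}
    The $2$-state champion \texttt{1RB1LB\_1LA1RZ} has head positions $0,1,0,-1,-2,-1,0$. Its retreat is $1$, its record time is $1$, and its record state is \texttt{B}. Its mirror image has retreat $2$.
\end{example}

\begin{lemma}\label{lem:retreat}
    The number $\BB(n,b)$ can be computed from $n$, $b$ and $R:=\max X(n,b)$.
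\end{lemma}
\begin{proof}
    Let $M$ be a halting $(n,b)$-machine. Both $M$ and its mirror image have retreat at most $R$, so the head of $M$ stays in $[h-R,h+R]$. A halting run repeats no configuration, and hence $T\le n(2R+1)b^{2R+1}$. Simulate every $(n,b)$-machine for this many steps and take the largest halting time.
\end{proof}

The final tape of $M$ need not reveal $\rho(M)$, so we must interrupt $M$ while it runs. Two features of the retreat make this cheap. It suffices to interrupt a single state, namely the record state. Moreover, at the record time the tape is blank from the head rightwards, so there is room to work at the one moment that matters.

\subsection{Surveys and probes}
\begin{definition}
    A \textit{survey of width $D$} is a plain routine which, started on a tape of fresh squares, reaches a designated final state with a zone of exactly $D$ squares and with its head inside the zone.
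\end{definition}

The run of a survey does not depend on the input, and it visits exactly the squares $0,\dots,D-1$. With $O(1)$ further states, a guest can then \textit{stretch} the zone to $2D$ or $3D$ squares. To do so it tags the $D$ used squares on track $3$ and removes the tags one at a time. For each tag it uses one or two more squares at the end of the zone, whether they are clean or dirty.

From a survey of width $D$ with $s$ states we build three guests, each with $s+O(1)$ states:
\begin{itemize}
    \item $\Probe$: run the survey, but apply $\Quit$ on meeting a dirty square. If the survey finishes, stretch the zone to $2D$ squares and apply $\Mark_{w-1}$ on the last of them.
    \item $\Sweep$: run the survey and apply $\Quit$.
    \item $\Locate$: run the survey and stretch the zone to $3D$ squares, noting on track $4$ which squares were dirty when first met. Apply $\Mark_0$ on the last such square, or $\Quit$ if there is none.
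\end{itemize}

\begin{lemma}\label{lem:effects}
    Put $E:=wD$. When entered at cell $p$, the following hosts exit at $p$ with the stated effect on the tape and no other.
    \begin{enumerate}
        \item If $[p,p+E-1]$ contains a nonzero cell, the host of $\Probe$ leaves the tape as it was. Otherwise it sets the cells of $[p,p+2E-2]$ to $0$ and cell $p+2E-1$ to $1$, and we say that the probe \textit{succeeds}.
        \item The mirror image of the host of $\Sweep$ sets the cells of $[p-E+1,p]$ to $0$.
        \item If the last nonzero cell of $[p,p+3E-1]$ is $p+d$, the host of $\Locate$ sets this interval to $0$, except for a $1$ in cell $p+w\lfloor d/w\rfloor$.
    \end{enumerate}
\end{lemma}
\begin{proof}
    In the first case of (1), let $i<D$ be the first dirty square. The guest quits on reaching it, with zone $0,\dots,i-1$. The corresponding blocks held only $0$s at the start, so erasing them restores the tape. All the other claims are direct applications of Lemma \ref{lem:host}.
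\end{proof}

\subsection{Measuring a retreat}
\begin{proposition}\label{prop:measure}
    Suppose that there is a survey of width $D>2W$ with $s$ states. If an $(n,b)$-machine $M$ halts within $W$ steps, then the number
    \begin{equation}\label{eq:output}
        w\left\lfloor\frac{2wD-1+\rho(M)}{w}\right\rfloor+1
    \end{equation}
    is printed by a machine with $b$ symbols and $n+O(s)$ states.
\end{proposition}
\begin{proof}
    Let $q$ be the record state of $M$. Build a machine $M'$ from $M$ as follows. Redirect every instruction of $M$ that enters $q$ to a single copy of the host of $\Probe$, and let this host exit into $q$. If $q$ is the initial state, start $M'$ in this host. Then replace the halt state by three routines in succession: the mirror image of the host of $\Sweep$, the host of $\Locate$, and $\Fill$. The machine $M'$ has $n+O(s)$ states.

    Put $E=wD>2W$. All positions $p_t$ lie in $[-W,W]$. Hence, for any two of them, $p$ and $p'$,
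    \begin{equation}\label{eq:separate}
        W\ \le\ p+E-1\ <\ p'+2E-1 .
    \end{equation}
    We claim that $M'$ performs the $T$ steps of $M$ in order, with a probe at each time at which $M$ is in state $q$, and that outside the probes the following hold:
    \begin{enumerate}[label=(\alph*)]
        \item The head position, and the tape on $(-\infty,W]$, agree with those of $M$.
        \item Every nonzero cell to the right of $W$ has the form $p'+2E-1$, where $p'$ is a position already reached by $M$.
    \end{enumerate}
    Both hold at the start, and a step of $M$ preserves them. A probe that does not succeed changes nothing. Suppose that a probe at $p$ succeeds. Then $[p,p+E-1]$ was blank and remains blank. This interval contains $[p,W]$ by \eqref{eq:separate}, so (a) is preserved. The only new nonzero cell is $p+2E-1$, so (b) is preserved as well. This proves the claim.

    At the record time, $M$ has not yet executed an instruction at any cell $\ge r$, so its tape is blank on $[r,\infty)$. By \eqref{eq:separate}, the cells described in (b) lie beyond $r+E-1$. The probe made at this time therefore succeeds, and writes $1$ in cell $r+2E-1$. Every later probe starts at some $p\le r$. If $p<r$ it does not affect that cell, and if $p=r$ it leaves a $1$ there. So when the sweep begins, the head is at $h$ and the rightmost nonzero cell is
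    \[
        r+2E-1=h+d,\qquad d:=2E-1+\rho(M).
    \]

    The sweep clears $[h-E+1,h]$, which contains $[-W,h]$. Since $\rho(M)\le2W<E$, all remaining nonzero cells lie in $[h,h+3E-1]$. By Lemma \ref{lem:effects}(3), the host of $\Locate$ leaves a single $1$ on the tape, at distance $w\lfloor d/w\rfloor$ to the right of the head. Then $\Fill$ prints \eqref{eq:output}.
\end{proof}

We cannot usefully apply Proposition \ref{prop:measure} to the champion, because a survey that wide would itself have to be very large. We will apply it instead to many machines that halt much sooner.

\section{Proof of the main theorem}\label{sec:proof}

List the halting $(n,b)$-machines by running time, breaking ties lexicographically. Order the finite sets $X(n,b)$ and $Y(n,b)$ by first appearance along this list. Given $n$ and $b$, an algorithm can enumerate each of these sets in order, although it does not know when it has finished.

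Let $K(x)$ be the plain Kolmogorov complexity of $x$, that is, the length of a shortest binary program for $x$ on a fixed optimal decompressor $U$. We need only the defining property of $U$: it is partial computable, and for each partial computable $V$ we have $K(V(\pi))\le|\pi|+O_V(1)$ whenever $V(\pi)$ is defined \cite{SUV}.

\subsection{Counting retreats}
\begin{lemma}\label{lem:upper}
    We have $K(\BB(n,b))\le\log|X(n,b)|+O(\log(nb))$.
\end{lemma}
\begin{proof}
    Give $n$ and $b$ in a self-delimiting code, followed by the place of $\max X(n,b)$ in the enumeration of $X(n,b)$. By Lemma \ref{lem:retreat}, one can compute $\BB(n,b)$ from this string.
\end{proof}

\begin{proposition}\label{prop:count}
    There is an absolute constant $C_1$ such that, for all $n$ and $b$,
    \[
        |Y(n+C_1\,g(n,b),\,b)|\ \ge\ \frac{|X(n,b)|}{2w}.
    \]
\end{proposition}
\begin{proof}
    The set $X(n,b)$ is nonempty. Put $j:=\lfloor\log|X(n,b)|\rfloor$. There are $(2b(n+1))^{nb}$ machines with $n$ states and $b$ symbols, so $j\le(nb)^{O(1)}$.

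    Let $W$ be the least integer such that the $(n,b)$-machines halting within $W$ steps have at least $2^j$ different retreats. It exists by the choice of $j$, and one fixed search algorithm finds it from $\langle n,b,j\rangle$. Consider the plain routine that writes $\langle n,b,j\rangle$, computes $W$, walks to square $2W$, and writes on that square without moving. By Lemma \ref{lem:intro} and \eqref{eq:short}, it has $O(g(n,b))$ states. It is a survey of some width $D>2W$.

    Apply Proposition \ref{prop:measure}, with this one survey, to $2^j$ machines that halt within $W$ steps and have different retreats. Since $D$ is the same for all of them, at most $w$ of these retreats give the same value of \eqref{eq:output}. So at least $2^j/w\ge|X(n,b)|/(2w)$ different numbers are printed with $n+O(g(n,b))$ states.
\end{proof}

\subsection{Recoding}
Proposition \ref{prop:count} gives no control over which numbers are printed. The next proposition shows that only the size of the set matters.

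\begin{proposition}\label{prop:recode}
    Let $a\ge1$ be an integer, and suppose that $Y(m,b)$ is nonempty. If $x\ge1$ satisfies
    \[
        K(x)\le\log|Y(m,b)|+a\log(mb),
    \]
    then $x\in Y\bigl(m+O_a(g(m,b)),\,b\bigr)$.
\end{proposition}
\begin{proof}
    Let $P$ be the integer whose binary expansion is a $1$ followed by a shortest program for $x$. With $B:=2(mb)^a$ we have $P<2^{K(x)+1}\le B\,|Y(m,b)|$. So we can write
    \[
        P=Bi+e,\qquad 0\le i<|Y(m,b)|,\qquad 0\le e<B.
    \]
    Let $y$ be the element in place $i$ of the enumeration of $Y(m,b)$, counting from $0$, and put $z:=\langle m,b,B,e\rangle$.

    One fixed partial computable function takes $(y,z)$ to $x$. It enumerates $Y(m,b)$ until $y$ appears, which gives $i$. It then forms $P$, removes the leading binary digit, and runs $U$. Since $z\le(mb)^{O(a)}$, the claim follows from Lemma \ref{lem:post} and \eqref{eq:short}.
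\end{proof}

\begin{remark}
    Every $y\in Y(m,b)$ satisfies $K(y)\le\log|Y(m,b)|+O(\log(mb))$, by the argument of Lemma \ref{lem:upper}. So if $y$ can be printed with $m$ states and $K(x)\le K(y)$, then $x$ can be printed with $m+O(g(m,b))$ states. Up to this error, the number of states needed to print an integer depends only on its Kolmogorov complexity.
\end{remark}

\subsection{Endgame}
\begin{proof}[Proof of Theorem \ref{thm:main}]
    Let $m:=n+C_1\,g(n,b)$. By Proposition \ref{prop:count} the set $Y(m,b)$ is nonempty, and together with Lemma \ref{lem:upper} we get
    \[
        K(\BB(n,b))\le\log|Y(m,b)|+\log(2w)+O(\log(nb))\le\log|Y(m,b)|+a\log(mb)
    \]
    for an absolute integer constant $a$. By Proposition \ref{prop:recode}, the number $\BB(n,b)$ is printed with $m+O(g(m,b))$ states. Finally, $m\le(1+C_1)n\le(nb)^{O(1)}$, so $g(m,b)=O(g(n,b))$ by \eqref{eq:short}.
\end{proof}

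\begin{proof}[Proof of Theorem \ref{thm:growth}]
    Let $\psi_0,\psi_1,\dots$ be a standard numbering of the partial computable functions of two variables, and put $\varphi(y,\langle e,n\rangle):=\psi_e(y,n)+1$. If $nb\ge e$, then $\langle e,n\rangle\le(nb)^{O(1)}$. Apply Lemma \ref{lem:post} to this single function $\varphi$ with $y=\BB(n,b)$, using Theorem \ref{thm:main} and \eqref{eq:short}. We obtain an absolute integer constant $C\ge1$ such that
    \begin{equation}\label{eq:final}
        \Sigma(n+C\,g(n,b),\,b)>\psi_e(\BB(n,b),n)
    \end{equation}
    whenever $nb\ge e$ and the right side is defined. Now choose $e$ with $\psi_e(y,n)=f(y)$. Only finitely many pairs $(n,b)$ have $nb<e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:windows}]
    After enlarging $f$, we may assume that it is increasing and that $f(x)\ge x$. Let $F(x)$ be the result of applying $f$ to $x$ a total of $Cx$ times; this is a computable function. Suppose that $\BB(m+1,b)\le f(\BB(m,b))$ for all $m$ with $n\le m<n+C\,g(n,b)$. Since $g(n,b)\le\BB(n,b)$, it follows that
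    \[
        \BB(n+C\,g(n,b),\,b)\le F(\BB(n,b)).
    \]
    By Theorem \ref{thm:growth}, this happens for only finitely many $(n,b)$. For the last assertion, take $b=2$ and $f(x)=2^x$, and cut $[N/2,N]$ into windows of length $C\,g(N,2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:logic}]
    Choose $e$ so that $\psi_e(y,n)$ searches for a proof, in $T$ with the added axiom $\BB(n)=y$, of a statement $\BB(n+C\,g(n,2))\le v$, and returns the first $v$ found. Let $n\ge e$, and suppose that $v=\psi_e(\BB(n),n)$ is defined. Since $T$ is sound and the added axiom is true, we have $\BB(n+C\,g(n,2))\le v$. This contradicts \eqref{eq:final}.
\end{proof}

\begin{remark}
    The overhead in Theorem \ref{thm:main} is unbounded for one reason only: Lemma \ref{lem:intro} is used to write a few numbers of $O(\log(nb))$ bits, among them the exponent $j$ of Proposition \ref{prop:count}. When $n\le b^b$, a bounded number of states can hold these numbers. To obtain a constant overhead for two symbols along these lines, one would need a cheaper way to supply them.
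\end{remark}

\end{document}
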